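# A short proof of the Hu–Meyer formula for Lévy processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farré, Jolis and Utzet [*Ann. Probab.* **38** (2010) 2136–2169] constructed the multiple Stratonovich integral of a Lévy process and expanded it in multiple Itô integrals with respect to the variations of the process. We derive their theorem from two elementary estimates: a moment computation for a single increment, and an inequality for finite off-diagonal sums of independent random variables. Neither stochastic calculus nor Möbius inversion is used, and the existence of the product random measure is part of the conclusion. For the integral of order $n$ we assume a moment of order $2n$, which is also necessary.

## 1. Introduction

Let $W$ be a Brownian motion on $[0,T]$. The multiple integral of Itô [6] ignores the diagonals of $[0,T]^n$, so the double integral of the constant $1$ equals $W_T^2-T$, where a product measure would give $W_T^2$. Hu and Meyer [5] studied the multiple Stratonovich integral, which keeps the diagonals, and wrote it as a sum of Itô integrals. The Poisson case is due to Solé and Utzet [14]. For processes with independent increments, Engel [3] treated multiple integration as a question about $L^2$-valued measures, and Rota and Wallstrom [10] organized the diagonal contributions by means of set partitions.

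Building on these works, Farré, Jolis and Utzet ([4], Theorem 5.9) obtained the general formula
$$
I_n^S(f)=\sum_{\sigma\in\Pi_n} I^{\overline\sigma}_{\#\sigma}(f\circ q_\sigma)
$$
for a Lévy process $X$ with enough moments. In the term indexed by a partition $\sigma$, the variables in each block are set equal, and a block of size $r$ is integrated against the $r$th variation of $X$. Their proof takes the existence of product random measures from Kwapień and Woyczyński [8]. It identifies the diagonal measures by Itô's formula, dominated convergence for stochastic integrals and polarization. Möbius inversion then gives the formula for cubes, and a study of the action of permutations extends it to Borel sets. The passage to functions uses an $L^2$ estimate modelled on [3].

A second route is suggested by repeated integration by parts, which expands products of semimartingales in iterated integrals of their brackets; see Jamshidian [7] and Curry, Ebrahimi-Fard, Malham and Wiese [2]. That route presupposes semimartingale calculus. To reach the theorem, one must still prove the $L^2$ estimate and identify the multiple integrals with sums of iterated ones.

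In this paper we work with finite sums instead. We take the right-hand side of the formula as a candidate for the product measure and check it on a rectangle. To do so, we cut $[0,T]$ into small cells, multiply out, and replace the $r$th power of each increment by the increment of the $r$th variation. A single inequality, Lemma 4.1, both constructs the Itô integrals and bounds the error of this replacement. Apart from measure theory, we use only the Lévy–Itô decomposition and its standard consequences, recalled in Section 3.

Several of the ingredients have earlier sources. Replacing powers of small increments by their leading terms goes back, for Brownian motion, to Itô [6], and Riemann sums underlie the approach of Solé and Utzet [13]. The closest work is that of Anshelevich [1]. He defines the Rota–Wallstrom measures of a cube by sorting Riemann sums according to the coincidences among the indices (Definition 2.1), and states their expression in terms of the diagonal measures (formula (4)). He also identifies the diagonal measures of $q$-Lévy processes through a cancellation of cumulants (Proposition A.2). Our Lemma 3.1 is that cancellation for one increment of a classical process. Lemma 4.1 is an estimate of Engel's type, and its proof is the Schur test [12]. Our contribution is to formulate it for arbitrary independent arrays, so that it applies to the errors as well, and to show that these two lemmas suffice for the whole theorem.

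Section 2 fixes the notation. Sections 3 and 4 contain the two estimates, and the theorem is proved in Section 5. In Section 6 we specialize it to the Brownian and Poisson cases.

## 2. Preliminaries

We write $|A|$ for Lebesgue measure, $L^2_m=L^2([0,T]^m,dt)$ and $[N]=\{1,\dots,N\}$. For a set $S$, we denote by $S^m_{\ne}$ the set of $m$-tuples of distinct elements of $S$. A *rectangle* is a product of Borel subsets of $[0,T]$.

### 2.1. Partitions of a finite set

Let $\Pi_n$ be the set of partitions of $[n]$. List the blocks $B_1,\dots,B_m$ of $\sigma\in\Pi_n$ in increasing order of their least elements, and put $\#\sigma=m$ and $\overline\sigma=(\#B_1,\dots,\#B_m)$. For any set $S$, let $q_\sigma:S^m\to S^n$ be the map that places $x_j$ in all the positions belonging to $B_j$. For instance, $\sigma=\{\{1,3\},\{2\}\}$ gives $q_\sigma(x_1,x_2)=(x_1,x_2,x_1)$.

Grouping the equal entries of a tuple gives the only combinatorial fact needed for the theorem:
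$$
\text{each element of } S^n \text{ equals } q_\sigma(\mathbf x)\text{ for exactly one pair } \sigma\in\Pi_n,\ \mathbf x\in S^{\#\sigma}_{\ne}. \tag{1}
$$

As in [4], let $\Lambda_n$ be the finite Borel measure on $[0,T]^n$ given by $\Lambda_n(C)=\sum_{\sigma}|q_\sigma^{-1}(C)|$. Thus
$$
\|f\|^2_{L^2(\Lambda_n)}=\sum_{\sigma\in\Pi_n}\|f\circ q_\sigma\|^2_{L^2_{\#\sigma}}. \tag{2}
$$

### 2.2. Subdivisions and elementary functions

A *subdivision* $\mathcal A$ is a finite family of disjoint nonempty Borel sets $A_1,\dots,A_N$, called *cells*, with union $[0,T]$. Its *mesh* is $\delta=\max_k|A_k|$. For $\mathbf k\in[N]^m$, put $A_{\mathbf k}=A_{k_1}\times\dots\times A_{k_m}$. A function is *elementary* if, for some subdivision, it has the form
$$
g=\sum_{\mathbf k\in[N]^m_{\ne}}a_{\mathbf k}\mathbf 1_{A_{\mathbf k}}. \tag{3}
$$
It then has this form for every finer subdivision, so the elementary functions form a vector space.

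We say that $\mathcal A$ is *adapted* to a rectangle $R\subset[0,T]^m$ if each side of $R$ is a union of cells. Every rectangle has adapted subdivisions of arbitrarily small mesh. For such a subdivision, let $R^{\mathcal A}$ be the union of the sets $A_{\mathbf k}\subset R$ with $\mathbf k\in[N]^m_{\ne}$. A point of $R\setminus R^{\mathcal A}$ has two coordinates in the same cell, and hence
$$
\|\mathbf 1_R-\mathbf 1_{R^{\mathcal A}}\|^2_{L^2_m}\le\binom m2T^{m-1}\delta. \tag{4}
$$
Since $\mathbf 1_{R^{\mathcal A}}$ is elementary, it follows that the elementary functions are dense in $L^2_m$.

### 2.3. Random measures

A *random measure* on $[0,T]^m$ is a countably additive map from the Borel sets into $L^2(\Omega)$. By Dynkin's lemma, two random measures that agree on rectangles are equal.

## 3. Random measures induced by a Lévy process

Fix $n\ge1$ and a Lévy process $X$ on $[0,T]$ with $\mathbb E[X_T^{2n}]<\infty$. Let $\nu$ be its Lévy measure and $\theta^2$ its Gaussian variance. The moment assumption implies that every $X_t$ belongs to $L^{2n}(\Omega)$ and that $\int|x|^p\,\nu(dx)<\infty$ for $2\le p\le 2n$ (Sato [11], Theorem 25.3). Put
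$$
K_1=\frac{\mathbb E[X_T]}T,\qquad K_2=\theta^2+\int x^2\,\nu(dx),\qquad K_p=\int x^p\,\nu(dx)\quad(3\le p\le2n).
$$
The *variations* of $X$ are
$$
X^{(1)}_t=X_t,\qquad X^{(2)}_t=\theta^2t+\sum_{s\le t}(\Delta X_s)^2,\qquad X^{(r)}_t=\sum_{s\le t}(\Delta X_s)^r\quad(r\ge3).
$$
After centering, they are the Teugels martingales of Nualart and Schoutens [9].

The Lévy–Itô decomposition ([11], Theorem 19.2) reads
$$
X_t=K_1t+\theta W_t+\int_{[0,t]\times\mathbb R}x\,\widetilde M(ds,dx).
$$
Here $\widetilde M$ is the compensated jump measure, a compensated Poisson random measure with intensity $ds\,\nu(dx)$, and $W$ is an independent Brownian motion. For $1\le r\le n$, the random measure $\phi_r$ with $\phi_r([0,t])=X^{(r)}_t$ is therefore
$$
\phi_r(A)=K_r|A|+\mathbf 1_{\{r=1\}}\,\theta\,W(A)+\int_{A\times\mathbb R}x^r\,\widetilde M(ds,dx),
$$
where $W(A)$ is the Wiener integral of $\mathbf 1_A$. We write $\phi=\phi_1$. The basic properties of Gaussian and Poisson random measures give the following facts.

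**(P1)** For disjoint Borel sets $A_1,\dots,A_N$, the vectors $(\phi_1(A_k),\dots,\phi_n(A_k))$, $k\in[N]$, are independent.

**(P2)** The variable $\phi_r(A)$ has mean $K_r|A|$ and variance $K_{2r}|A|$, and $\phi(A)$ has the law of $X_{|A|}$.

**(P3)** For $2\le r\le n$, we have $\mathbb E[e^{iu\phi(A)+iv\phi_r(A)}]=e^{|A|\psi(u,v)}$, where
$$
\psi(u,v)=iuK_1+ivK_r-\frac{\theta^2u^2}2+\int\bigl(e^{iux+ivx^r}-1-iux-ivx^r\bigr)\,\nu(dx).
$$

### 3.1. Powers of an increment

For Brownian motion, $W(A)^2-|A|$ has mean zero and second moment $2|A|^2$. The next lemma shows that a similar bound holds in general for the differences
$$
\rho_r(A)=\phi(A)^r-\phi_r(A).
$$

**Lemma 3.1.** *There is a constant $L\ge1$ such that, for all $1\le r\le n$ and all Borel sets $A\subset[0,T]$,*
$$
|\mathbb E[\phi_r(A)]|\le L|A|,\qquad \mathbb E[\phi_r(A)^2]\le L|A|, \tag{5}
$$
$$
|\mathbb E[\rho_r(A)]|\le L|A|^2,\qquad \mathbb E[\rho_r(A)^2]\le L|A|^2. \tag{6}
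$$

*Proof.* The bounds (5) follow from (P2), and $\rho_1=0$. Let $r\ge2$, and write $h=|A|$, $U=\phi(A)$ and $V=\phi_r(A)$.

Let $a,b\ge0$ be integers with $1\le a+rb\le2r$. In (P3) we may apply $\partial_u^a\partial_v^b$ under the expectation, because $|U|^a|V|^b\le(1+|U|^r+|V|)^2$ is integrable. We may also apply it under the integral defining $\psi$. Indeed, the first derivatives of the integrand are bounded by $(|u|+|v|)(|x|+|x|^r)^2$, and those with $a+b\ge2$ are bounded by $|x|^{a+rb}$. This gives
$$
\partial_u^a\partial_v^b\psi(0,0)=i^{a+b}K_{a+rb}.
$$
Since $\psi(0,0)=0$, the derivative $\partial_u^a\partial_v^b e^{h\psi}$ at the origin is a polynomial in $h$ with no constant term and with linear term $h\,\partial_u^a\partial_v^b\psi(0,0)$. Hence, uniformly for $h\in[0,T]$,
$$
\mathbb E[U^aV^b]=K_{a+rb}\,h+O(h^2).
$$
The linear terms now cancel:
$$
\mathbb E[U^r-V]=(K_r-K_r)h+O(h^2),
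$$
$$
\mathbb E[(U^r-V)^2]=(K_{2r}-2K_{2r}+K_{2r})h+O(h^2).\qquad\square
$$

## 4. The multiple Itô integral

### 4.1. An inequality for off-diagonal sums

In the following lemma the variables need not be centered, and the coordinates of each vector may depend on one another in any way.

**Lemma 4.1.** *Let $h_1,\dots,h_N\ge0$ have sum $T$, and let $c_1,\dots,c_m>0$. Let $(\xi_{k,1},\dots,\xi_{k,m})$, $k\in[N]$, be independent random vectors such that*
$$
|\mathbb E[\xi_{k,j}]|\le c_jh_k,\qquad \mathbb E[\xi_{k,j}^2]\le c_j^2h_k .
$$
*Write $\xi_{\mathbf k}=\xi_{k_1,1}\cdots\xi_{k_m,m}$ and $h_{\mathbf k}=h_{k_1}\cdots h_{k_m}$. Then, for all real numbers $a_{\mathbf k}$,*
$$
\mathbb E\Bigl[\Bigl(\sum_{\mathbf k\in[N]^m_{\ne}}a_{\mathbf k}\xi_{\mathbf k}\Bigr)^2\Bigr]\le (c_1\cdots c_m)^2\,(m+T)^m\sum_{\mathbf k\in[N]^m_{\ne}}a_{\mathbf k}^2\,h_{\mathbf k}.
$$

*Proof.* By scaling, we may assume that every $c_j=1$. Let $\mathbf k,\mathbf l\in[N]^m_{\ne}$. By independence, $\mathbb E[\xi_{\mathbf k}\xi_{\mathbf l}]$ is a product with one factor for each index $i$ that occurs in $\mathbf k$ or in $\mathbf l$. The factor has the form $\mathbb E[\xi_{i,j}]$ if $i$ occurs in only one of the tuples, and $\mathbb E[\xi_{i,j}\xi_{i,j'}]$ if it occurs in both. In either case its modulus is at most $h_i$. Therefore
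$$
|\mathbb E[\xi_{\mathbf k}\xi_{\mathbf l}]|\le h_{\mathbf k}\prod_{j=1}^m w_{\mathbf k}(l_j),\qquad\text{where}\quad w_{\mathbf k}(i)=\begin{cases}1&\text{if $i$ occurs in }\mathbf k,\\ h_i&\text{otherwise.}\end{cases}
$$
Since $\sum_i w_{\mathbf k}(i)\le m+T$, we get $\sum_{\mathbf l}|\mathbb E[\xi_{\mathbf k}\xi_{\mathbf l}]|\le(m+T)^mh_{\mathbf k}$. The inequality $2|a_{\mathbf k}a_{\mathbf l}|\le a_{\mathbf k}^2+a_{\mathbf l}^2$ and symmetry now give
$$
\sum_{\mathbf k,\mathbf l}a_{\mathbf k}a_{\mathbf l}\,\mathbb E[\xi_{\mathbf k}\xi_{\mathbf l}]\le\sum_{\mathbf k}a_{\mathbf k}^2\sum_{\mathbf l}|\mathbb E[\xi_{\mathbf k}\xi_{\mathbf l}]|\le(m+T)^m\sum_{\mathbf k}a_{\mathbf k}^2h_{\mathbf k}.\qquad\square
$$

### 4.2. Definition of the integral

Let $\mathbf r=(r_1,\dots,r_m)\in[n]^m$. Following [6] and [4], define the multiple Itô integral of the elementary function (3) by
$$
I_m^{\mathbf r}(g)=\sum_{\mathbf k\in[N]^m_{\ne}}a_{\mathbf k}\,\phi_{r_1}(A_{k_1})\cdots\phi_{r_m}(A_{k_m}).
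$$
The sum does not change when the subdivision is refined, so $I_m^{\mathbf r}$ is well defined and linear. By (P1) and (5), Lemma 4.1 applies with $h_k=|A_k|$ and $c_j=L$. It yields
$$
\mathbb E[I_m^{\mathbf r}(g)^2]\le L^{2m}(m+T)^m\,\|g\|^2_{L^2_m}. \tag{7}
$$
By density, $I_m^{\mathbf r}$ has a unique continuous linear extension to $L^2_m$, and (7) holds for the extension.

## 5. Multiple Stratonovich integral and Hu–Meyer formula

For $f\in L^2(\Lambda_n)$, put
$$
J(f)=\sum_{\sigma\in\Pi_n}I^{\overline\sigma}_{\#\sigma}(f\circ q_\sigma).
$$
By (2), (7) and the Cauchy–Schwarz inequality, $J$ is a well-defined linear map with
$$
\mathbb E[J(f)^2]\le \#\Pi_n\,L^{2n}(n+T)^n\,\|f\|^2_{L^2(\Lambda_n)}. \tag{8}
$$

### 5.1. The formula on rectangles

The case $n=2$ already shows the method. For any subdivision,
$$
X_T^2=\sum_{k\ne l}\phi(A_k)\phi(A_l)+\sum_k\phi_2(A_k)+\sum_k\rho_2(A_k).
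$$
As the mesh tends to zero, the first sum tends to $I_2^{(1,1)}(1)$, the second equals $I_1^{(2)}(1)$, and the third tends to zero.

**Proposition 5.1.** *For every rectangle $R=C_1\times\dots\times C_n$,*
$$
J(\mathbf 1_R)=\phi(C_1)\cdots\phi(C_n).
$$

*Proof.* Take a subdivision $\mathcal A$ adapted to $R$, with mesh $\delta\le1$. For $\sigma\in\Pi_n$, the set $R_\sigma=q_\sigma^{-1}(R)$ is the rectangle with sides $\bigcap_{i\in B_j}C_i$, so $\mathcal A$ is adapted to it too. Moreover, $A_{q_\sigma(\mathbf l)}\subset R$ if and only if $A_{\mathbf l}\subset R_\sigma$. Multiplying out and applying (1) with $S=[N]$, we obtain
$$
\prod_{i=1}^n\phi(C_i)=\sum_{\substack{\mathbf k\in[N]^n\\A_{\mathbf k}\subset R}}\ \prod_{i=1}^n\phi(A_{k_i})=\sum_{\sigma\in\Pi_n}Z_\sigma, \tag{9}
$$
where, for $\overline\sigma=(r_1,\dots,r_m)$,
$$
Z_\sigma=\sum_{\substack{\mathbf l\in[N]^m_{\ne}\\A_{\mathbf l}\subset R_\sigma}}\ \prod_{j=1}^m\phi(A_{l_j})^{r_j}
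=\sum_{\substack{\mathbf l\in[N]^m_{\ne}\\A_{\mathbf l}\subset R_\sigma}}\ \prod_{j=1}^m\bigl(\phi_{r_j}(A_{l_j})+\rho_{r_j}(A_{l_j})\bigr).
$$

Expanding the last product splits $Z_\sigma$ into $2^m$ off-diagonal sums. The one with no factor $\rho$ is $I_m^{\overline\sigma}(\mathbf 1_{R_\sigma^{\mathcal A}})$. By (4) and (7), it converges in $L^2(\Omega)$ to $I_m^{\overline\sigma}(\mathbf 1_{R_\sigma})$ as $\delta\to0$.

To each of the other sums we apply Lemma 4.1, with $h_k=|A_k|$ and coefficients in $\{0,1\}$. The required independence comes from (P1). By (5) and (6), we may take $c_j=L$ for a factor $\phi_{r_j}$ and $c_j=L\sqrt\delta$ for a factor $\rho_{r_j}$. At least one factor is of the second kind, so the sum has second moment at most $\delta\,L^{2m}(m+T)^mT^m$.

Consequently $Z_\sigma\to I^{\overline\sigma}_{\#\sigma}(\mathbf 1_R\circ q_\sigma)$ in $L^2(\Omega)$ as $\delta\to0$. The left-hand side of (9) does not depend on the subdivision, and the result follows. $\square$

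### 5.2. The main theorem

Part (ii) below is Theorem 5.9 of [4]. Part (i), which is needed to state it, is deduced there from [8].

**Theorem 5.2.** *Let $X$ be a Lévy process with $\mathbb E[X_T^{2n}]<\infty$.*

*(i) There is a unique random measure $\phi^{\otimes n}$ on $[0,T]^n$ such that*
$$
\phi^{\otimes n}(C_1\times\dots\times C_n)=\phi(C_1)\cdots\phi(C_n)
$$
*for all Borel sets $C_1,\dots,C_n\subset[0,T]$.*

*(ii) The multiple Stratonovich integral, defined on Borel simple functions by*
$$
I_n^S\Bigl(\sum_i a_i\mathbf 1_{D_i}\Bigr)=\sum_i a_i\,\phi^{\otimes n}(D_i),
$$
*has a unique continuous linear extension $I_n^S:L^2(\Lambda_n)\to L^2(\Omega)$. For every $f\in L^2(\Lambda_n)$,*
$$
I_n^S(f)=\sum_{\sigma\in\Pi_n}I^{\overline\sigma}_{\#\sigma}(f\circ q_\sigma). \tag{10}
$$

*Proof.* Since $J$ is linear and continuous and $\Lambda_n$ is finite, $D\mapsto J(\mathbf 1_D)$ is a random measure. By Proposition 5.1 it has the required values on rectangles, and these values determine it. This proves (i).

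It follows that $I_n^S=J$ on simple functions. These are dense in $L^2(\Lambda_n)$, so by (8) the map $J$ is the unique continuous extension of $I_n^S$. This is (10). $\square$

**Remarks 5.3.**

(1) The moment assumption cannot be weakened, because $\phi^{\otimes n}([0,T]^n)=X_T^n$ must belong to $L^2(\Omega)$.

(2) The identification of the diagonal measures, which precedes the formula in [4], now follows from it. Let $D\subset q_\pi([0,T]^{\#\pi}_{\ne})$ be a Borel set. For $\sigma\ne\pi$, property (1) shows that every point of $q_\sigma^{-1}(D)$ has two equal coordinates, so this set is Lebesgue null. Thus (10) reduces to
$$
\phi^{\otimes n}(D)=I^{\overline\pi}_{\#\pi}(\mathbf 1_D\circ q_\pi).
$$
When $\pi$ has one block, we get $\phi^{\otimes n}(\{(t,\dots,t):t\in A\})=\phi_n(A)$, which is Proposition 3.3 of [4].

(3) The integral $I_m^{\mathbf r}(g)$ is unchanged when the variables of $g$ and the entries of $\mathbf r$ are permuted together. This is immediate for elementary $g$ and extends by (7). Hence, for symmetric $f$, the term of (10) indexed by $\sigma$ depends only on the numbers $p_s$ of blocks of each size $s$. There are $n!/\prod_s\bigl((s!)^{p_s}p_s!\bigr)$ partitions with these numbers, and collecting them gives the symmetric form of the formula in [4].

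## 6. Special cases

We write $I_m=I_m^{(1,\dots,1)}$, and let $I_0$ be the identity on constants. For $g\in L^2_m$ and $F\subset[m]$, let $g_F\in L^2_{m-\#F}$ be obtained by integrating out the variables $t_j$, $j\in F$, with respect to Lebesgue measure. The map $g\mapsto g_F$ is continuous. Finally, put $F(\mathbf r)=\{j:r_j\ge2\}$.

### 6.1. Brownian motion

For $X=W$, the measure $\phi_2$ is Lebesgue measure and $\phi_r=0$ for $r\ge3$. Only partitions into singletons and pairs contribute to (10). If every $r_j\le2$, then
$$
I_m^{\mathbf r}(g)=I_{m-\#F(\mathbf r)}(g_{F(\mathbf r)}),
$$
since both sides are continuous in $g$ and agree on elementary functions. For symmetric $f\in L^2(\Lambda_n)$, Remark 5.3(3) then gives the formula of Hu and Meyer [5]:
$$
I_n^S(f)=\sum_{j=0}^{\lfloor n/2\rfloor}\frac{n!}{(n-2j)!\,j!\,2^j}\,I_{n-2j}\Bigl(\int_{[0,T]^j}f(\,\cdot\,,t_1,t_1,\dots,t_j,t_j)\,dt_1\cdots dt_j\Bigr).
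$$

### 6.2. Poisson process

If $X$ is a compensated Poisson process of rate one, then $\phi_r(A)=\phi(A)+|A|$ for all $r\ge2$. We substitute this in the definition of $I_m^{\mathbf r}$ on elementary functions, expand, and extend by continuity. Formula (10) becomes
$$
I_n^S(f)=\sum_{\sigma\in\Pi_n}\ \sum_{F\subset F(\overline\sigma)}I_{\#\sigma-\#F}\bigl((f\circ q_\sigma)_F\bigr),\qquad f\in L^2(\Lambda_n).
$$
This is the case studied by Solé and Utzet [14].

## References

[1] Anshelevich, M. (2005). Linearization coefficients for orthogonal polynomials using stochastic processes. *Ann. Probab.* **33** 114–136.

[2] Curry, C., Ebrahimi-Fard, K., Malham, S. J. A. and Wiese, A. (2014). Lévy processes and quasi-shuffle algebras. *Stochastics* **86** 632–642.

[3] Engel, D. D. (1982). The multiple stochastic integral. *Mem. Amer. Math. Soc.* **38**, no. 265.

[4] Farré, M., Jolis, M. and Utzet, F. (2010). Multiple Stratonovich integral and Hu–Meyer formula for Lévy processes. *Ann. Probab.* **38** 2136–2169.

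[5] Hu, Y. Z. and Meyer, P.-A. (1988). Sur les intégrales multiples de Stratonovitch. In *Séminaire de Probabilités XXII. Lecture Notes in Math.* **1321** 72–81. Springer, Berlin.

[6] Itô, K. (1951). Multiple Wiener integral. *J. Math. Soc. Japan* **3** 157–169.

[7] Jamshidian, F. (2008). On the combinatorics of iterated stochastic integrals. MPRA Paper No. 7165.

[8] Kwapień, S. and Woyczyński, W. A. (1992). *Random Series and Stochastic Integrals: Single and Multiple.* Birkhäuser, Boston.

[9] Nualart, D. and Schoutens, W. (2000). Chaotic and predictable representations for Lévy processes. *Stochastic Process. Appl.* **90** 109–122.

[10] Rota, G.-C. and Wallstrom, T. C. (1997). Stochastic integrals: A combinatorial approach. *Ann. Probab.* **25** 1257–1283.

[11] Sato, K. (1999). *Lévy Processes and Infinitely Divisible Distributions.* Cambridge Univ. Press, Cambridge.

[12] Schur, I. (1911). Bemerkungen zur Theorie der beschränkten Bilinearformen mit unendlich vielen Veränderlichen. *J. Reine Angew. Math.* **140** 1–28.

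[13] Solé, J. L. and Utzet, F. (1990). Stratonovich integral and trace. *Stochastics Stochastics Rep.* **29** 203–220.

[14] Solé, J. L. and Utzet, F. (1991). Intégrale multiple de Stratonovich pour le processus de Poisson. In *Séminaire de Probabilités XXV. Lecture Notes in Math.* **1485** 270–283. Springer, Berlin.
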